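\documentclass[sigplan,nonacm]{acmart}
\usepackage{algorithm,algpseudocode,amsmath,booktabs,tabularx,braket,xspace}
\newcommand{\ours}{Coin-QAOA\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rms}[1]{\lVert #1\rVert_{\Theta}}

\title{Coin-QAOA: Provable Circuit Reduction\\Independent of Graph Size and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tuning the Quantum Approximate Optimization Algorithm (QAOA) on a large graph takes many runs of a large circuit. Red-QAOA tunes on a subgraph instead. On benchmarks it removes 28\% of the nodes at a landscape mean square error (MSE) of 2\%, but it has no guarantee. Rigorous reductions based on light cones grow with the degrees of the graph.

This paper proves that the size of the reduced instance need not depend on the graph. For every depth $p$ and every $\varepsilon>0$, every graph has a distilled graph on at most $N(p,\varepsilon)$ nodes whose per-edge MaxCut landscape is within MSE $\varepsilon^2$. For fixed $p$ and $\varepsilon$ it can be found in polynomial time. The result comes from \ours, an explicit reduction that keeps boundedly many qubits around an edge and replaces the others by coin flips. Its analysis rests on a Littlewood--Offord inequality for QAOA states with shared angles. The qubit bound is polynomial in $1/\varepsilon$ at $p=2$ and gains one exponential with each further layer.
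\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

QAOA~\cite{farhi} assigns one qubit to each node of a graph and uses a classical optimizer to select $2p$ angles. The optimizer only needs the expected cut as a function of these angles, called the energy landscape. Any smaller circuit with nearly the same landscape can therefore stand in during the search.

Wang, Fang, Li, and Nair~\cite{red} built Red-QAOA on this principle. It uses simulated annealing to find a subgraph whose average node degree is close to that of the input. They report 28\% fewer nodes and 37\% fewer edges at an MSE of 2\%. Two obstacles stand in the way of going much further.

\noindent\textbf{1. Subgraphs Stay Large:} On good expanders, Red-QAOA's default acceptance rule cannot remove much more than 30\% of the nodes. At small error, no subgraph method can remove even half of a cubic expander (Section~\ref{sec:challenge}).

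\noindent\textbf{2. High Degrees Defeat Locality:} The value of an edge depends only on the nodes within distance $p$, its light cone~\cite{farhi}. One hub can put the whole graph in that cone.

\noindent\textbf{Existing Approaches:} Exact methods handle light cones of small width~\cite{wcsz,nguyen}. In general, exact evaluation is \#P-hard for every $p\ge2$~\cite{hadfield}. Nguyen's worst-case truncation bounds~\cite{nguyen} add one term per truncated node and depend on the degrees. Mean-square bounds for Pauli propagation~\cite{fontana,angrisani} require independently random gates, whereas all gates of a QAOA layer share their angles. To our knowledge, no earlier reduction has both bounded size and small error on all graphs for any $p\ge2$.

\noindent\textbf{Our Proposal:} \ours follows an edge observable backwards through the circuit. Where the observable spreads to a few new nodes, those nodes are kept as qubits. Where it spreads to many, they are replaced by independent fair coins. We prove that the replacement is accurate in mean square, however the replaced nodes are linked to one another.

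\vspace{0.05in}
\noindent The contributions are as follows:
\begin{itemize}
\item We prove that weighted sums of QAOA output spins are anti-concentrated at every fixed depth, for every cost function (Theorem~\ref{thm:lo}).
\item We reduce every edge of every graph to at most $W(p,\varepsilon)$ qubits with MSE at most $\varepsilon^2$ (Theorem~\ref{thm:circuit}).
\item We reduce every graph to one ordinary unweighted graph on at most $N(p,\varepsilon)$ nodes (Theorem~\ref{thm:graph}). At any fixed target error, the node and edge reductions thus tend to 100\% as the input grows.
\item We derive a parameter transfer guarantee at finite angle resolution, and show that no bounded distilled graph can be accurate at all angles (Sections~\ref{sec:transfer} and~\ref{sec:limits}).
\end{itemize}

\section{Background}

\subsection{QAOA for MaxCut}

Let $G=(V,E)$ be a simple graph with $n$ nodes, $m\ge1$ edges, degrees $d_u$, and adjacency matrix $M$. Put
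\[
H_c=\sum_{uv\in E}\tfrac12(1-Z_uZ_v),\qquad H_m=\sum_{u\in V}X_u .
\]
The QAOA states are $\psi_0=\ket{+}^{\otimes n}$ and $\psi_t=U_t\psi_{t-1}$, where $U_t=e^{-i\beta_tH_m}e^{-i\gamma_tH_c}$. The value of an edge $e=uv$ and the landscape of $G$ are
\[
f_e=\tfrac12\bigl(1-\bra{\psi_p}Z_uZ_v\ket{\psi_p}\bigr),\qquad
F_G=\frac1m\sum_{e\in E}f_e .
\]
Both are functions of $\theta=(\boldsymbol\gamma,\boldsymbol\beta)$ with period box $\Theta=[0,2\pi]^p\times[0,\pi]^p$. We write $\rms{F}^2=\E_\theta|F(\theta)|^2$ for uniform $\theta\in\Theta$. The MSE between $F$ and $F'$ is $\rms{F-F'}^2$.

At $p=1$, an edge $uv$ that lies in $k$ triangles has the value~\cite{whjr}
\begin{multline}\label{eq:p1}
f_{uv}=\tfrac12+\tfrac14\sin4\beta\,\sin\gamma\,(\cos^{d_u-1}\gamma+\cos^{d_v-1}\gamma)\\
-\tfrac14\sin^22\beta\,\cos^{d_u+d_v-2-2k}\gamma\,(1-\cos^k2\gamma).
\end{multline}

\subsection{Operator Estimates}

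We write $\|\cdot\|$ for the operator norm and for the length of a state vector. The notation $x\lesssim y$ means $x\le Cy$ for an absolute constant $C$. For Hermitian matrices $P,Q$ we use the standard Duhamel, Trotter, and Taylor bounds
\begin{align}
\|e^{iP}-e^{iQ}\|&\le\|P-Q\|,\label{eq:e1}\\
\|e^{i(P+Q)}-e^{iP}e^{iQ}\|&\le\tfrac12\|[P,Q]\|,\label{eq:e2}\\
\|e^{-iP}Qe^{iP}-Q\|&\le\|[P,Q]\|,\label{eq:e3}\\
\|e^{-iP}Qe^{iP}-Q+i[P,Q]\|&\le\tfrac12\|[P,[P,Q]]\|.\label{eq:e4}
\end{align}

\section{Motivation: Going Beyond Subgraphs}

\subsection{Challenge: Small Subgraphs Lose Edges}
\label{sec:challenge}

By default, Red-QAOA accepts a subgraph only if its average degree is at least $0.7$ times that of $G$.

\begin{proposition}\label{prop:barrier}
(a) Let $G$ be $d$-regular with second-largest adjacency eigenvalue $\lambda$. Every accepted subgraph keeps at least a fraction $0.7-\max(\lambda,0)/d$ of the nodes.

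(b) Let $G$ be cubic, and suppose that at least $hk$ edges leave every set of $k\le n/2$ nodes. At $p=1$, every subgraph $G'$ with at least one edge and at most $n/2$ nodes has $\rms{F_G-F_{G'}}\gtrsim h$.
\end{proposition}

\begin{proof}
(a) Write the indicator vector of a set of $\alpha n$ nodes as $\alpha\mathbf1+y$, where $y\perp\mathbf1$ and $\|y\|_2^2=\alpha(1-\alpha)n$. The degrees inside the set sum to at most $\alpha^2nd+\lambda\alpha(1-\alpha)n$. Their average is at most $\alpha d+\max(\lambda,0)$.

(b) Discard the isolated nodes of $G'$. Let $k$ nodes remain, with $k_j$ of degree $j$. Let $\pi_j$ be the fraction of edge ends at nodes of degree $j$. Expansion gives $2k_1+k_2\ge hk$, so $\pi_1+\pi_2\ge(k_1+2k_2)/(3k)\ge h/6$. By~\eqref{eq:p1}, the part of $F_{G'}-F_G$ that is odd in $\beta$ equals
\[
\tfrac12\sin4\beta\sin\gamma\,\bigl[\pi_1(1-\cos^2\gamma)+\pi_2(\cos\gamma-\cos^2\gamma)\bigr].
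\]
It is orthogonal to the even part. For $0\le\gamma\le\pi/2$ the bracket is at least $(h/6)\cos\gamma\,(1-\cos\gamma)$.
\end{proof}

There are arbitrarily large cubic graphs with a fixed $h>0$~\cite{hlw}. A bounded reduction must therefore do something other than run ordinary QAOA on a subgraph.

\subsection{Observation: Shared Neighbors Matter}

The graphs $K_{n+1}$ and $K_{n,n}$ are both $n$-regular. By~\eqref{eq:p1}, their depth-one landscapes converge almost everywhere to $\frac12-\frac14\sin^22\beta$ and to $\frac12$. Their MSE tends to $3/128$. Degrees alone thus do not determine the landscape, and high-degree nodes cannot simply be dephased one at a time.

The following identity shows what matters instead. Let $S\subseteq V$, and let $a,b\in\{\pm1\}^S$ label $Z$-basis states. Set $q=(a-b)/2$, extended by zero outside $S$. Let $c$ be the restriction of $Mq$ to $V\setminus S$, and write $c\cdot Z=\sum_jc_jZ_j$. If the other spins are $z$, the cuts $(a,z)$ and $(b,z)$ differ by $\ell_{ab}-c\cdot z$, where $\ell_{ab}$ is their difference on the edges inside $S$. Hence
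\begin{equation}\label{eq:field}
e^{i\gamma H_c}\ket a\!\bra b\,e^{-i\gamma H_c}
=e^{i\gamma\ell_{ab}}\ket a\!\bra b\otimes e^{-i\gamma\,c\cdot Z}.
\end{equation}
We call $c$ the \emph{field} of the pair $(a,b)$. Its entries are integers of magnitude at most $|S|$. Shared neighbors can make a field vanish even when all degrees are large.

\subsection{Idea: Large Fields Average Out}

If $c\cdot Z$ takes no single value with substantial probability, then~\eqref{eq:field} has a small expectation for most $\gamma$. The same is true when the spins are replaced by coins. Both terms are then close to zero, and so close to each other.

The difficulty is that the spins are dependent. In a product of singlets, for example, $\sum_jZ_j$ is zero after every global rotation. We must show that QAOA rarely reaches such states on any graph, using only one random mixer angle per layer.

\section{Our Proposal: \ours}

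We first prove the anti-concentration inequality. We then use it to choose the qubits and define the reduced circuit.

\subsection{Theoretical Foundation of \ours}

The first lemma concerns two observables that need not commute. Between filters that make each of them small, a short evolution under any linear combination of them has little effect. The lemma places no bound on their commutator $D$, which can be very large in our application.

\begin{lemma}\label{lem:two}
Let $A,A'$ be Hermitian matrices and $D=-i[A,A']$. Assume $\|[A,D]\|\le4$ and $\|[A',D]\|\le4$. Put $R=(1+A^2)^{-1/2}$ and $R'=(1+A'^2)^{-1/2}$. For all real $x,y$,
\[
\bigl\|R\,(1-e^{i(xA+yA')})\,R'\bigr\|\lesssim(|x|+|y|)^{7/8}.
\]
\end{lemma}

\begin{proof}
Let $h=|x|+|y|$. The left side is at most $2$, so assume $h\le1$. Put $\omega=xy/2$ and $U=e^{i\omega D}$, and note that $|\omega|\le h^2/8$. By the spectral theorem, for real $\mu$,
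\begin{equation}\label{eq:filter}
\|R(1-e^{i\mu A})\|\le|\mu|,\qquad\|(1-e^{i\mu A'})R'\|\le|\mu|.
\end{equation}

\emph{Step 1: factor the exponential.} For $0\le s\le1$ let $\Gamma(s)=e^{isxA}e^{is^2\omega D}e^{isyA'}$. Then $\frac{d}{ds}\Gamma=iH(s)\Gamma$, where
\begin{multline*}
H(s)=xA+sxy\,e^{isxA}De^{-isxA}\\
+y\,e^{isxA}e^{is^2\omega D}A'e^{-is^2\omega D}e^{-isxA}.
\end{multline*}
By~\eqref{eq:e3}, the second term is within $4x^2|y|$ of $sxyD$. By~\eqref{eq:e3} and~\eqref{eq:e4}, the third is within $2|x|y^2+2x^2|y|$ of $y(A'-sxD)$. The multiples of $D$ cancel, so $\|H(s)-xA-yA'\|\le2h^3$. Duhamel's formula gives $\|\Gamma(1)-e^{i(xA+yA')}\|\le2h^3$. Together with~\eqref{eq:filter}, this yields
\begin{equation}\label{eq:step1}
\|R(1-e^{i(xA+yA')})R'\|\le2h^3+h+\|R(1-U)R'\|.
\end{equation}

\emph{Step 2: expand the filter.} We have $R'^2=\frac12\int_{\mathbb R}e^{-|\nu|}e^{i\nu A'}d\nu$. Put $J_\nu=e^{i\nu A'}(1-U^\dagger)$, so that $\|J_\nu\|\le2$. Multiplying $R(1-U)R'$ by its adjoint gives
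\begin{equation}\label{eq:step2}
\|R(1-U)R'\|^2\le\tfrac12\int_{\mathbb R}e^{-|\nu|}\,\|R(1-U)J_\nu R\|\,d\nu .
\end{equation}

\emph{Step 3: replace $U$ by a conjugation.} Fix $\nu\ne0$ and put $\mu=\omega/\nu$. By~\eqref{eq:e4}, $e^{-i\mu A}A'e^{i\mu A}$ is within $2\mu^2$ of $A'+\mu D$. Then~\eqref{eq:e1} and~\eqref{eq:e2} give
\[
\|e^{-i\mu A}e^{i\nu A'}e^{i\mu A}-Ue^{i\nu A'}\|\le2|\mu\omega|+2|\nu\omega|.
\]
By~\eqref{eq:e1} and~\eqref{eq:e3}, $\|e^{-i\mu A}U^\dagger e^{i\mu A}-U^\dagger\|\le4|\mu\omega|$. Therefore
\[
\|e^{-i\mu A}J_\nu e^{i\mu A}-UJ_\nu\|\le8|\mu\omega|+4|\nu\omega|.
\]
Also $\|R(J_\nu-e^{-i\mu A}J_\nu e^{i\mu A})R\|\le4|\mu|$ by~\eqref{eq:filter}. Since $8|\omega|\le1$, adding these two bounds gives
\[
\|R(1-U)J_\nu R\|\le5|\omega/\nu|+4|\omega\nu|.
\]
This norm is also at most $4$, so it is $\lesssim|\omega/\nu|^{7/8}+|\omega\nu|$. The integral in~\eqref{eq:step2} is therefore $\lesssim|\omega|^{7/8}\le h^{7/4}$. Substituting in~\eqref{eq:step1} proves the lemma.
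\end{proof}

We apply this to rotated spin sums. For a real vector $c$, put
\[
A_\alpha=\sum_jc_j(\cos\alpha\,Z_j+\sin\alpha\,Y_j),\qquad
T=\E_\alpha(1+A_\alpha^2)^{-1},
\]
with $\alpha$ uniform in $[0,2\pi]$. The mixer acts by $e^{i\beta H_m}A_0e^{-i\beta H_m}=A_{2\beta}$. The next lemma says that, in any state, a sum that is large before a random mixer is rarely small after it.

\begin{lemma}\label{lem:mixer}
Let $\|c\|_3\le1$ and $L\ge1$, and let $\Pi$ be the spectral projector onto $|A_0|>L$. Then $\|T^{1/2}\Pi\|\lesssim L^{-7/16}$.
\end{lemma}

\begin{proof}
We have $-i[A_\alpha,A_{\alpha'}]=2\sin(\alpha-\alpha')\sum_jc_j^2X_j$. Its commutator with $A_\alpha$ or $A_{\alpha'}$ has norm at most $4\sum_j|c_j|^3\le4$. Moreover,
\[
\sin(\alpha'-\alpha)\,A_0=\sin\alpha'\,A_\alpha-\sin\alpha\,A_{\alpha'}.
\]
Fix a real $\tau$. Let $R_\alpha=(1+A_\alpha^2)^{-1/2}$ and $Q_\alpha=R_\alpha(1-e^{i\tau A_0})$. Then
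\[
Q_\alpha Q_{\alpha'}^\dagger=R_\alpha\bigl[(1-e^{i\tau A_0})+(1-e^{-i\tau A_0})\bigr]R_{\alpha'},
\]
so Lemma~\ref{lem:two} gives $\|Q_\alpha Q_{\alpha'}^\dagger\|\lesssim|\tau/\sin(\alpha-\alpha')|^{7/8}$.

Let $\mathcal Q$ send a vector $\phi$ to the square-integrable function $\alpha\mapsto Q_\alpha\phi$. Then $\|\mathcal Q\phi\|=\|T^{1/2}(1-e^{i\tau A_0})\phi\|$, and $\mathcal Q\mathcal Q^\dagger$ has kernel $Q_\alpha Q_{\alpha'}^\dagger$. Since $|\sin|^{-7/8}$ is integrable, Schur's test gives
\[
\|T^{1/2}(1-e^{i\tau A_0})\|^2\le\sup_\alpha\E_{\alpha'}\|Q_\alpha Q_{\alpha'}^\dagger\|\lesssim|\tau|^{7/8}.
\]
Averaging over $\tau\in[-2/L,2/L]$ gives $\|T^{1/2}g(A_0)\|\lesssim L^{-7/16}$, where $g(x)=1-\sin(2x/L)/(2x/L)$. Finally, $g(x)\ge\frac12$ for $|x|>L$, so $\Pi$ is $g(A_0)$ times an operator of norm at most $2$.
\end{proof}

A cost layer does not change the distribution of the $Z$-spins. This lets us iterate Lemma~\ref{lem:mixer} without using the graph.

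\begin{theorem}[Littlewood--Offord inequality for QAOA]\label{thm:lo}
There is an absolute constant $\Lambda\ge2$ with the following property. Let $\psi_t$ be obtained from $\ket+^{\otimes n}$ by $t\ge0$ layers. Each layer is an arbitrary fixed diagonal unitary followed by a mixer, and the mixer angles are independent and uniform in $[0,\pi]$. Let $z\in\{\pm1\}^n$ be the outcome of measuring $\psi_t$. For every real $c\ne0$ and every $r\ge\|c\|_3$,
\[
\E_{\boldsymbol\beta}\Pr\bigl[|c\cdot z|\le r\bigr]\le\Lambda^{t+1}\bigl(r/\|c\|_2\bigr)^{3/4}.
\]
\end{theorem}

\begin{proof}
Call the left side $\rho_t(r)$. At $t=0$ the spins are independent and fair, and we may assume $r\le\|c\|_2$. By the Berry--Esseen theorem~\cite{feller}, the distribution function of $c\cdot z/\|c\|_2$ is within $O(\|c\|_3^3/\|c\|_2^3)$ of the standard normal one. Hence $\rho_0(r)\lesssim r/\|c\|_2\le(r/\|c\|_2)^{3/4}$.

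For $t\ge1$, let $\phi$ be the state just before the last mixer. It does not depend on $\beta_t$, and it has the same $Z$-distribution as $\psi_{t-1}$. Form $A_\alpha$ and $T$ from the vector $c/r$. The indicator of $|x|\le1$ is at most $2/(1+x^2)$, so
\[
\E_{\beta_t}\Pr[|c\cdot z|\le r]\le2\|T^{1/2}\phi\|^2 .
\]
Let $\Pi_0$ project onto $|A_0|\le1$, and for $k\ge1$ let $\Pi_k$ project onto $2^{k-1}<|A_0|\le2^k$. Lemma~\ref{lem:mixer} and $\|T\|\le1$ give
\[
\|T^{1/2}\phi\|\lesssim\sum_{k\ge0}2^{-7k/16}\|\Pi_k\phi\|.
\]
Averaged over the earlier angles, $\E\|\Pi_k\phi\|^2\le\rho_{t-1}(2^kr)$. Minkowski's inequality and the induction hypothesis now give
\[
\rho_t(r)^{1/2}\lesssim\Lambda^{t/2}\bigl(r/\|c\|_2\bigr)^{3/8}\sum_{k\ge0}2^{-7k/16}\,2^{3k/8}.
\]
The series converges, and the implied constant does not depend on $\Lambda$. A sufficiently large integer $\Lambda$ closes the induction.
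\end{proof}

\begin{corollary}\label{cor:collision}
If $c$ is an integer vector with at least $B\ge1$ nonzero entries, all of magnitude at most $w$, then
\[
\E_{\boldsymbol\beta}\sum_{k\in\mathbb Z}\Pr[c\cdot z=k]^2\le\Lambda^{t+1}w^{1/4}B^{-1/8}.
\]
\end{corollary}

\begin{proof}
The state $\psi_t\otimes\psi_t$ has the form required by Theorem~\ref{thm:lo} on $2n$ qubits. The sum is the probability that $\bar c=(c,-c)$ is orthogonal to its outcome. Take $r=\|\bar c\|_3$, and use $\|\bar c\|_3^3\le w\|\bar c\|_2^2$ and $\|\bar c\|_2\ge\sqrt B$.
\end{proof}

\subsection{Identifying the Qubits to Keep}

Algorithm~\ref{alg:select} builds sets $\{u,v\}=S_p\subseteq\dots\subseteq S_1=S_0$, of sizes $w_t=|S_t|$. At each layer it absorbs small fields until none remains. The sets do not depend on the angles.

\begin{algorithm}
\caption{Qubit Selection for an Edge $uv$}
\label{alg:select}
\begin{algorithmic}[1]
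\Procedure{Select}{$G,uv,p,\varepsilon$}
\State $S_p\gets\{u,v\}$
\For{$t=p,p-1,\dots,2$}
  \State $B_t\gets\lceil\Lambda^{8t}\,w_t^2\,(p\,4^{w_t}/\varepsilon)^{16}\rceil$
  \State $S'\gets S_t$
  \While{for some $q\in\{-1,0,1\}^{S_t}$, $Mq$ has between $1$ and $B_t-1$ nonzero entries outside $S'$}
    \State add the nodes carrying these entries to $S'$
  \EndWhile
  \State $S_{t-1}\gets S'$
\EndFor
\State $S_0\gets S_1$
\State \Return $S_0,\dots,S_p$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:select}
For any integer thresholds $B_t\ge1$ and every $t\ge2$, we have $w_{t-1}\le w_tB_t$. Every field of $S_t$ has either no nonzero entry or at least $B_t$ nonzero entries outside $S_{t-1}$. Layer $t$ takes $O(w_t^2\,3^{w_t}n)$ time.
\end{lemma}

\begin{proof}
Consider the subspace of vectors $q\in\mathbb R^{S_t}$ for which $Mq$ vanishes outside $S'$. Each pass of the inner loop strictly enlarges it. There are thus at most $w_t$ passes, each adding at most $B_t-1$ nodes. The statement about fields is the stopping condition. Each test of that condition examines $3^{w_t}$ vectors at cost $O(w_tn)$ each.
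\end{proof}

\subsection{The Reduced Circuit}

The circuit starts in $\ket+$ on the qubits $S_0$. In layer $t=1,\dots,p$ it does the following.
\begin{enumerate}
\item Draw a fresh fair coin $\xi_j\in\{\pm1\}$ for each node $j\notin S_{t-1}$.
\item For each edge $xj$ with an end $x\in S_t$, apply $e^{i\gamma_tZ_xZ_j/2}$ if $j\in S_{t-1}$, and $e^{i\gamma_t\xi_jZ_x/2}$ otherwise. Each edge is used once.
\item Apply $e^{-i\beta_tX_x}$ for each $x\in S_t$.
\end{enumerate}
It then measures $u$ and $v$. Let $\tilde f_e(\theta)$ be the probability that the outcomes differ, with the coins redrawn in every shot.

All neighbors of $j$ see the same coin, which preserves the cancellations in $Mq$. The coin rotations on a qubit merge into one rotation per layer. Every two-qubit gate already occurs in the original circuit, and there are at most $p\binom{w_1}{2}$ of them.

\section{Methodology}

\subsection{Figure of Merit}

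Our main measure is the MSE $\rms{F_G-F'}^2$ between ideal landscapes, each normalized by its number of edges. Red-QAOA instead rescales each landscape so that the ranges are comparable. We model that convention by
\[
\bar F=\frac{F-\min F}{\max F-\min F}
\]
and treat it separately in Section~\ref{sec:rescaled}.

\subsection{Instances and Baselines}

All results are proved, and no experiments are reported. Running times count arithmetic operations on a graph given by adjacency lists. We take $\varepsilon\in(0,1]$ rational, and $O_{p,\varepsilon}$ hides factors that depend only on $p$ and $\varepsilon$. Table~\ref{tab:compare} lists the baselines. There, $\Delta$ is the maximum degree and $\mathrm{pw}$ is the pathwidth of the graph induced on the neighbors of the edge.

\begin{table}[t]
\centering\small
\caption{Reductions That Apply to Every Graph}
\label{tab:compare}
\begin{tabularx}{\columnwidth}{XXl}
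\toprule
\textbf{Method}&\textbf{Qubits}&\textbf{Error}\\
\midrule
Red-QAOA~\cite{red}&$\Omega(n)$ in the worst case&empirical\\
Light cone~\cite{farhi}&$\min\{n,O(\Delta^p)\}$&none\\
Reuse at $p=2$~\cite{nguyen}&$\le3+\mathrm{pw}$; $n$ on $K_n$&none\\
\midrule
Theorem~\ref{thm:circuit}, $p=2$&$O(\varepsilon^{-16})$&MSE $\le\varepsilon^2$\\
Theorem~\ref{thm:circuit}, any $p$&$W(p,\varepsilon)$&MSE $\le\varepsilon^2$\\
Theorem~\ref{thm:graph}, any $p$&$N(p,\varepsilon)$, one graph&MSE $\le\varepsilon^2$\\
\bottomrule
\end{tabularx}
\end{table}

\section{Results}

\subsection{Accuracy of the Reduced Circuit}

\begin{theorem}\label{thm:circuit}
For every graph, every edge $e$, and any thresholds $B_t\ge1$,
\begin{equation}\label{eq:main}
\rms{f_e-\tilde f_e}\le\sum_{t=2}^p4^{w_t}\Lambda^{t/2}w_t^{1/8}B_t^{-1/16}.
\end{equation}
With the thresholds of Algorithm~\ref{alg:select}, the MSE is at most $\varepsilon^2$. The circuit is then built in time $O_{p,\varepsilon}(n)$ and has at most $W(p,\varepsilon)$ qubits, where $W(p,\varepsilon)$ results from applying
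\[
w\longmapsto2\Lambda^{8p}(p/\varepsilon)^{16}\,2^{35w}
\]
$p-1$ times, starting at $w=2$. In particular, $W(2,\varepsilon)=O(\varepsilon^{-16})$.
\end{theorem}

\begin{proof}
\emph{Step 1: replace one layer at a time.} Let $\tilde U_t$ be layer $t$ of the reduced circuit for a given draw of the coins. Define
\[
O_p=Z_uZ_v,\qquad O_{t-1}=\E_\xi\,\tilde U_t^\dagger O_t\tilde U_t .
\]
Then $O_t$ acts on $S_t$, $\|O_t\|\le1$, and $\tilde f_e=\frac12(1-\bra{\psi_0}O_0\ket{\psi_0})$. Telescoping gives $\tilde f_e-f_e=\frac12\sum_{t=1}^p\mathcal E_t$, where
\[
\mathcal E_t=\bra{\psi_{t-1}}\bigl(U_t^\dagger O_tU_t-O_{t-1}\bigr)\ket{\psi_{t-1}}.
\]
Here $\psi_{t-1}$ is the state of the \emph{full} circuit, so Corollary~\ref{cor:collision} applies to it for every value of the earlier cost angles.

\emph{Step 2: expand into fields.} Write
\[
e^{i\beta_tH_m}O_te^{-i\beta_tH_m}=\sum_{a,b\in\{\pm1\}^{S_t}}o_{ab}\ket a\!\bra b .
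\]
There are $4^{w_t}$ terms, and $|o_{ab}|\le1$ at all angles. Fix a pair $(a,b)$ with field $c$. The full cost layer maps $\ket a\!\bra b$ to~\eqref{eq:field}. The averaged reduced cost layer maps it to
\begin{equation}\label{eq:coin}
\chi(\gamma_t)\,e^{i\gamma_t\ell_{ab}}\ket a\!\bra b\otimes\prod_{j\in S_{t-1}\setminus S_t}e^{-i\gamma_tc_jZ_j},
\end{equation}
where $\chi(\gamma)=\prod_{j\notin S_{t-1}}\cos(\gamma c_j)$.

For $t=1$ the two operators have the same expectation in $\psi_0$, because $\bra+e^{-i\gamma c_jZ}\ket+=\cos(\gamma c_j)$. Thus $\mathcal E_1=0$. For $t\ge2$ the two operators are equal if $c$ vanishes outside $S_{t-1}$. Otherwise, by Lemma~\ref{lem:select}, $c$ has at least $B_t$ nonzero entries there.

\emph{Step 3: bound both versions of a large field.} Put $\delta_t=\Lambda^{t/2}w_t^{1/8}B_t^{-1/16}$, and let $P_k$ project onto $c\cdot Z=k$. Up to a phase, the expectation of~\eqref{eq:field} is
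\[
g=\sum_{k\in\mathbb Z}e^{-ik\gamma_t}\bra{\psi_{t-1}}P_k\,(\ket a\!\bra b\otimes1)\,P_k\ket{\psi_{t-1}}.
\]
The $k$th coefficient does not depend on $\gamma_t$. Its modulus is at most $\|P_k\psi_{t-1}\|^2=\Pr[c\cdot z=k]$. Parseval's identity in $\gamma_t$ and Corollary~\ref{cor:collision} at depth $t-1$ give $\rms g\le\delta_t$.

The expectation of~\eqref{eq:coin} has modulus at most $|\chi(\gamma_t)|$. By Parseval, $\E_\gamma\chi(\gamma)^2$ is the sum of the squared point probabilities of $\sum_{j\notin S_{t-1}}c_j\xi_j$. Corollary~\ref{cor:collision} at depth $0$ bounds it by $\delta_t^2$.

Summing over pairs gives $\rms{\mathcal E_t}\le2\cdot4^{w_t}\delta_t$, which proves~\eqref{eq:main}.

\emph{Step 4: insert the thresholds.} Each summand of~\eqref{eq:main} becomes at most $\varepsilon/p$. By Lemma~\ref{lem:select},
\[
w_{t-1}\le w_tB_t\le2\Lambda^{8p}(p/\varepsilon)^{16}\,w_t^3\,2^{32w_t}.
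\]
Since $w^3\le2^{3w}$, we obtain $w_1\le W(p,\varepsilon)$. The time bound follows from the same lemma.
\end{proof}

To estimate the whole landscape, sample $k$ edges independently and uniformly, and average their functions $\tilde f_e$. The bias has norm at most $\varepsilon$, and the variance at each $\theta$ is at most $1/(4k)$. The expected MSE is therefore at most $\varepsilon^2+1/(4k)$. The number of circuits, like their size, is independent of $G$.

\subsection{Distilled Graphs of Bounded Size}

Red-QAOA returns a single graph on which unmodified QAOA is run. We now obtain an output of that form, although it need not be a subgraph. The first step removes the dependence on the number of coins.

\begin{lemma}\label{lem:poly}
In time $O_{p,\varepsilon}(mn)$ one can deterministically compute a real trigonometric polynomial $P_G(\theta)$ with $\rms{F_G-P_G}\le2\varepsilon$. Its coefficients are rational, and its degree is bounded in terms of $p$ and $\varepsilon$ alone.
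\end{lemma}

\begin{proof}
Fix an edge, break ties in Algorithm~\ref{alg:select} by node labels, and let $W=W(p,\varepsilon)$. Apply the expansion~\eqref{eq:coin} in every layer. This writes $\bra{\psi_0}O_0\ket{\psi_0}$ as a sum of at most $4^{pW}$ terms
\[
h(\theta)\,\chi_1(\gamma_1)\cdots\chi_p(\gamma_p).
\]
Each $h$ is a product of matrix elements of operators of norm one on at most $W$ qubits, so $|h|\le1$. It is a trigonometric polynomial of degree at most $W^2$ in each angle, with coefficients in $\mathbb Q(i)$. Each $\chi_t$ is a product of factors $\cos(\gamma_tc_j)$ with nonzero integers $|c_j|\le W$.

Delete every term in which some $\chi_t$ has at least $B$ factors. As in Step~3 above, each deleted term has norm at most $\Lambda^{1/2}W^{1/8}B^{-1/16}$. Choose $B=B(p,\varepsilon)$ so that these norms sum to at most $\varepsilon$. What remains has degree at most $W^2+WB$ in each angle. Its real part gives an approximation of $\tilde f_e$ within $\varepsilon$, and hence of $f_e$ within $2\varepsilon$.

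Reading the fields takes time $O_{p,\varepsilon}(n)$, and the remaining work for the edge is bounded. Let $P_G$ be the average of these approximations over all edges.
\end{proof}

\begin{theorem}\label{thm:graph}
For every $p$ and $\varepsilon$ there is a number $N(p,\varepsilon)$ with the following property. Given any graph $G$, a deterministic algorithm finds in time $O_{p,\varepsilon}(mn)$ a simple unweighted graph $G'$ on at most $N(p,\varepsilon)$ nodes with
\[
\rms{F_G-F_{G'}}^2\le\varepsilon^2 .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:poly} with $\eta=\varepsilon/5$ in place of $\varepsilon$. As $G$ ranges over all labeled graphs, the polynomials $P_G$ form a bounded subset of a finite-dimensional space. Hence there are finitely many graphs $G_1,\dots,G_k$ such that every $P_G$ is within $\eta$ of some $P_{G_i}$. Let $N(p,\varepsilon)$ be their largest node count.

The algorithm computes $P_G$ and then lists the labeled graphs with at least one edge in order of node count. It returns the first $G'$ with $\rms{P_G-P_{G'}}\le\eta$. Parseval's identity makes this an exact rational test. The search stops at or before $N(p,\varepsilon)$ nodes, without needing to know that number. The triangle inequality gives $\rms{F_G-F_{G'}}\le2\eta+\eta+2\eta=\varepsilon$.
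\end{proof}

Lemma~\ref{lem:poly} also bears on Hadfield's question of whether evaluation remains hard at constant additive error~\cite{hadfield}. By Markov's inequality, $|F_G-P_G|\le2\varepsilon/\sqrt\delta$ outside a fraction $\delta$ of the angles. At fixed depth and constant per-edge error, evaluation thus takes classical polynomial time on every graph, for all but an arbitrarily small constant fraction of the angles. This does not decide the question for worst-case angles.

\subsection{Rescaled Landscapes}
\label{sec:rescaled}

Rescaling magnifies errors when a landscape is nearly constant. The following parameter rules this out while allowing arbitrarily large hubs:
\[
\kappa(G)=\frac1m\sum_{uv\in E}\min(d_u,d_v).
\]
It is at most twice the arboricity of $G$~\cite{cn}. For example, it is at most $6$ on all planar graphs.

\begin{corollary}\label{cor:rescaled}
For every $p$, $\varepsilon$, and $\kappa\ge2$ there is a number $N'$ such that every $G$ with $\kappa(G)\le\kappa$ has a graph $G'$ on at most $N'$ nodes with $\rms{\bar F_G-\bar F_{G'}}\le\varepsilon$.
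\end{corollary}

\begin{proof}
Set the angles of all later layers to zero, and compare $\beta_1=\pi/8$ with $\beta_1=-\pi/8$. Choose $\gamma_1=\gamma\in(0,\pi/2)$ with $\sin^2\gamma=1/\kappa$. By~\eqref{eq:p1} and Jensen's inequality,
\[
\max F_G-\min F_G\ge\tfrac12\sin\gamma\,\cos^{\kappa-1}\gamma\ge\frac1{2\sqrt{e\kappa}}.
\]
By Theorem~\ref{thm:graph}, the triples $(F_G,\min F_G,\max F_G)$ form a totally bounded subset of $L^2(\Theta)\times[0,1]^2$. On the triples with $\kappa(G)\le\kappa$, the map $(F,a,b)\mapsto(F-a)/(b-a)$ is Lipschitz. Its image is therefore totally bounded, and finitely many graphs supply an $\varepsilon$-net for it.
\end{proof}

\subsection{Parameter Transfer}
\label{sec:transfer}

For $0<s\le\pi/2$, let $F^s(\theta)$ be the mean of $F$ over $\theta+[-s,s]^{2p}$. This is the objective seen when each angle receives an independent uniform offset of size at most $s$.

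\begin{corollary}\label{cor:transfer}
Let $G'$ be given by Theorem~\ref{thm:graph} with $\varepsilon\le\frac\eta2(\sqrt2\,s/\pi)^p$. Then $|F_G^s-F_{G'}^s|\le\eta/2$ at every $\theta$. Every maximizer $\theta'$ of $F_{G'}^s$ satisfies $F_G^s(\theta')\ge\max F_G^s-\eta$.
\end{corollary}

\begin{proof}
The averaging box occupies a fraction $(2s^2/\pi^2)^p$ of a period box. By Cauchy--Schwarz, $|F_G^s-F_{G'}^s|\le\varepsilon(\pi/(\sqrt2\,s))^p$. Apply this bound at $\theta'$ and at a maximizer of $F_G^s$.
\end{proof}

\subsection{Scaling on Dense Graphs}

The bound $W(p,\varepsilon)$ allows every layer to absorb as many nodes as possible. On some graphs no node is absorbed at all.

Suppose that $d_u,d_v>B$. Suppose also that the number of other nodes adjacent to exactly one of $u,v$ is either zero or at least $B$. With all thresholds equal to $B$, every $S_t$ is $\{u,v\}$. By~\eqref{eq:main}, \emph{two qubits} then give MSE $O(\Lambda^pB^{-1/8})$.

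These conditions hold with $B=\Omega(n)$ on all edges of $K_n$ and $K_{n,n}$. By a Chernoff bound they also hold on all edges of $G(n,1/2)$ with high probability. On these graphs the MSE tends to zero even for $p\le c_0\log n$, with a small absolute constant $c_0>0$.

\subsection{Limits of the Guarantee}
\label{sec:limits}

\begin{proposition}
Theorem~\ref{thm:graph} fails for the maximum error over all angles, already for $p=1$ and any $\varepsilon<1/4$.
\end{proposition}

\begin{proof}
Take $\beta=\pi/4$ and $\gamma=n^{-1/3}$. By~\eqref{eq:p1}, $F_{K_n}\to1/4$ as $n\to\infty$. For each of the finitely many graphs $G'$ of a given bounded size, continuity gives $F_{G'}\to F_{G'}(0,\pi/4)=1/2$.
\end{proof}

A small MSE can thus miss narrow features, and the best angles of a high-degree graph may lie in one. Corollary~\ref{cor:transfer} preserves the optimum at a chosen resolution $s$, and a finer resolution requires a smaller $\varepsilon$. As with Red-QAOA, the final cut must still be sampled on the original graph.

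The size bounds are also very large. The proof of Theorem~\ref{thm:graph} gives no explicit value of $N(p,\varepsilon)$. If all degrees are below the thresholds, \ours keeps the whole ball of radius $p-1$ and coincides with the known exact reduction~\cite{nguyen}. The improvement is therefore asymptotic, and we claim no gain on the small benchmark graphs of~\cite{red}.

\section{Related Work}

\subsection{Parameter Transfer}

Brand\~ao et al.~\cite{brandao} showed that landscapes concentrate on random regular graphs. Galda et al.~\cite{galda} related transfer to the local subgraphs of the two instances. The goal of a single distilled graph and the MSE criterion come from Red-QAOA~\cite{red}.

Alon showed by compactness that every bounded-degree graph has a bounded-size graph with nearly the same neighborhood statistics (see~\cite{fps}). Combined with light cones, this already gives bounded distilled graphs when the degree is bounded. The last step of Theorem~\ref{thm:graph} is his argument. Our contribution is the compactness itself, which holds for QAOA landscapes with no degree bound.

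\subsection{Reducing QAOA Circuits}

The closest rigorous work is Nguyen's~\cite{nguyen}. It records that the outer shell of a light cone can be replaced exactly by fair bits, which is our first layer. It also identifies dephasing by private neighbors as a source of accuracy. Its bounds hold at each angle and depend on the local structure, while ours hold in mean square and are uniform over graphs.

FrozenQubits~\cite{frozen} fixes the values of hubs and solves the resulting subproblems. Sang et al.~\cite{sang} exploit landscape similarity among such subproblems. Replacing the surroundings of a spin cluster by classical random fields is a familiar approximation in spin dynamics~\cite{graesser}. Algorithm~\ref{alg:select} selects a cluster for which such a replacement is provably accurate in QAOA.

\subsection{Classical Evaluation and Anti-Concentration}

Efficient evaluation at fixed depth is known for small local treewidth~\cite{wcsz} and for regular graphs of large girth~\cite{basso,spinboson}. Fontana et al.~\cite{fontana} point out that their mean-square argument breaks down for correlated angles such as those of QAOA. Lerch et al.~\cite{lerch} build surrogates on patches of the landscape that shrink as the circuit grows. Our bounds cover the whole period box with shared angles.

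For independent signs, Erd\H{o}s~\cite{erdos} proved that a sum with $B$ nonzero coefficients takes each value with probability $O(B^{-1/2})$. Theorem~\ref{thm:lo} is an analogue for QAOA outputs, with a weaker exponent. Averaging over directions is in the spirit of classical projection theorems~\cite{kaufman}, and bounding $\mathcal Q$ through $\mathcal Q\mathcal Q^\dagger$ is standard in harmonic analysis.

\section{Conclusion}

At fixed depth and fixed mean square error, the per-edge QAOA landscape of every graph is reproduced by an instance of bounded size, whatever the node count and degrees of the input. This replaces Red-QAOA's measured constant-factor reduction by a proved reduction to constant size. It also removes the degree restriction from light-cone arguments. It remains open whether the qubit bound can be made polynomial in $1/\varepsilon$ at every fixed depth, and whether Corollary~\ref{cor:rescaled} holds without a bound on $\kappa$.

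\end{document}
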